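\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\re}{\mathbb{R}}
\newcommand{\R}{\mathbb{R}^d}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cm}{\mathcal{M}}

\begin{document}
\title{Sublinear operators and maximal functions in Besov-Lizorkin-Triebel
spaces of smoothness larger than one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1<p<\infty$ and $s>0$. We prove that the centered Hardy-Littlewood maximal
operator is bounded on $B^s_{p,q}(\R)$, $0<q\le\infty$, and on $F^s_{p,q}(\R)$,
$1<q\le\infty$, if and only if $s<1+1/p$. The earlier positive results stop at $s=1$.
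For Besov and Bessel potential spaces the form of the operator plays no role. Every
sublinear operator which commutes with translations and is bounded on $L_p$ is
bounded on these spaces for $0<s<1+1/p$, and it is continuous on them except possibly
on $B^s_{p,\infty}$. The proofs combine local means and maximal functions of Peetre
type with one-sided estimates for second differences.
\end{abstract}

\noindent{\bf Key words:} Hardy-Littlewood maximal operator, sublinear operators,
Besov-Lizorkin-Triebel spaces, local means, Peetre maximal function.

\section{Introduction}
The subject of this paper is the amount of smoothness which survives when a maximal
operator is applied to a function on $\R$. The first result of this kind is due to
Kinnunen \cite{Ki97}, who showed that the Hardy-Littlewood maximal operator $M$ is
bounded on $W^1_p(\R)$, $1<p<\infty$. Haj{\l}asz and Onninen \cite{HaOn04} noticed that
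this remains true for every $L_p$-bounded sublinear operator commuting with
translations. Korry \cite{Ko02,Ko04} obtained the boundedness of $M$ on
$F^s_{p,q}(\R)$ for $0<s<1$, $1<p,q<\infty$, and on the Bessel potential spaces
$H^s_p(\R)$ for $0\le s\le1$. Continuity does not follow from boundedness here, and it
was established for $M$ by Luiro \cite{Lu07,Lu10}. We refer to \cite{Ca19} for a survey.

All these results rest on the inequality
$|Mf(\cdot+h)-Mf|\le M(f(\cdot+h)-f)$, which cannot detect smoothness beyond $s=1$.
On the other hand, $Mf$ may have corners even if $f$ is smooth, and this well-known
fact excludes $s>1+1/p$. To our knowledge the range $1<s<1+1/p$ has remained open for
$M$, even for $p=2$ and $d=1$. The work on higher regularity that we are aware of
concerns second derivatives in the case $p=d=1$, see Temur \cite{Te22} and Weigt
\cite{We24}. For the much simpler operator $f\mapsto|f|$ the threshold $1+1/p$ was
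found by Bourdaud and Meyer \cite{BoMe91} and Oswald \cite{Os92}.

Our main purpose is to close this gap. Theorem \ref{main1} states that every
$L_p$-bounded sublinear operator $T$ commuting with translations is bounded on
$B^s_{p,q}(\R)$ and bounded and continuous on $H^s_p(\R)$ whenever $0<s<1+1/p$. It
applies equally to $M$, the strong and the spherical maximal operator, maximal singular
integrals and Carleson's operator. Theorem \ref{main2} treats the whole scale
$F^s_{p,q}(\R)$, $q>1$, for the centered and the uncentered maximal operator.
Theorem \ref{main3} shows that the range is exact, all limiting cases included.

The method is taken from Ullrich's treatment of local means \cite{Ul12}, which builds on
Peetre \cite{Pe75}, Bui, Paluszy\'nski and Taibleson \cite{BuPaTa96}, Rychkov
\cite{Ry99} and Str\"omberg and Torchinsky \cite{StTo89}. We use three of its features.
First, local means characterize the spaces among all tempered distributions, so they
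can be applied to $Tf$ before anything is known about its smoothness. Secondly, maximal
functions of Peetre type control a local mean at all neighboring points at once.
Thirdly, the decisive quantity is estimated in terms of itself and then absorbed, after
its finiteness has been secured by a separate argument.

What has to be added is a substitute for the first order inequality above. Second
differences of $Tf$ admit only a lower bound. This is the familiar semiconvexity of a
supremum, and our way of summing it over the scales is modeled on the pointwise
inequality of C\'ordoba and C\'ordoba \cite{CoCo03}. We show that a lower bound at one
scale gives an upper bound in terms of a scale $N$ times coarser, with a factor
$N^{s-1-1/p}$ in front. This factor is small exactly if $s<1+1/p$.

Section 2 provides the function spaces and the maximal estimates. General sublinear
operators are studied in Section 3 and the Hardy-Littlewood operator in Section 4.
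Two elementary lemmas on finite sequences, on which both sections depend, are proved in
the appendix.

\subsection{Notation}
Throughout, $1<p<\infty$, and $p'$ is the conjugate exponent. We write $\|f|X\|$ for the
(quasi-)norm in $X$ and $\|f\|_p$ for the norm in $L_p=L_p(\R)$. The letter $e$ stands
for any of the coordinate vectors $e_1,\dots,e_d$. We put $a_\pm=\max\{\pm a,0\}$ and
$$
 \tau_hf=f(\cdot+h)\,,\qquad \Delta^2_hf=\tau_hf-2f+\tau_{-h}f\,,\qquad
 \theta_j=2^{jd}\theta(2^j\cdot)\,,
$$
where the last notation is used for convolution kernels. By $\chi$ we denote the
characteristic function of the unit ball divided by its volume. The number $N=2^m$,
$m\ge1$, is a parameter which will be chosen large. Constants denoted by $C$ or hidden
in $\lesssim$ are independent of $N$ and of the functions involved, whereas $C_N$ may
depend on $N$. Inequalities between measurable functions are understood almost
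everywhere.

\section{Function spaces on $\R$}
\subsection{Maximal functions}
Let $M$ be the centered Hardy-Littlewood maximal operator with respect to balls, and
let $M_e$ be the one-dimensional one acting along lines parallel to $e$. Convolution
with an integrable, radially decreasing kernel is dominated by a multiple of $M$. We
need the inequality of Fefferman and Stein \cite{FeSt71},
\begin{equation}\label{FS}
 \|\{Mg_j\}_j|L_p(\ell_q)\|\lesssim\|\{g_j\}_j|L_p(\ell_q)\|\,,\qquad 1<q\le\infty\,,
\end{equation}
which by Fubini's theorem holds for $M_e$ as well. The next lemma bounds two maximal
functions of Peetre type.

\begin{lemma}\label{peetre}
{\em (i)} Let $1\le r<\infty$, and let $g\in L_p$ have its spectrum in
$\{|\xi|\le2^{l+1}\}$. Then
$$
 \sup_{\tau\in\re}\frac{|g(x+\tau e)|+4^{-l}|\partial_e^2g(x+\tau e)|}
 {(1+2^l|\tau|)^{1/r}}\lesssim\big(M_e|g|^r(x)\big)^{1/r}\,.
$$
{\em (ii)} Let $\theta$ vary in a bounded subset of $\cs(\R)$, let $j,l\ge0$,
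$|h|\le2^{1-j}$ and $g\ge0$. Then
$$
 \sup_{y\in\R}\frac{(\chi_{j-1}\ast|\Delta^2_h\theta_l|\ast g)(x+y)}{(1+2^j|y|)^{d+1}}
 \lesssim\min\{1,4^{l-j}\}\,Mg(x)\,.
$$
\end{lemma}

\begin{proof}
(i) Both $g$ and $4^{-l}\partial_e^2g$ are convolutions of $g$, in the direction $e$,
with a fixed function from $\cs(\re)$ dilated to the scale $2^{-l}$. By H\"older's
inequality the $r$th power of the numerator is at most a multiple of
$$
 \int_{\re}2^l(1+2^l|\tau-\sigma|)^{-2}|g(x+\sigma e)|^r\,d\sigma\,.
$$
The part $|\sigma|\le2(|\tau|+2^{-l})$ is bounded by $4(1+2^l|\tau|)M_e|g|^r(x)$. On the
remaining part $|\tau-\sigma|\ge|\sigma|/2$, so it contributes $\lesssim M_e|g|^r(x)$.

(ii) Put $\mu=\min\{j,l\}$. Using Taylor's formula if $l<j$, we get
$$
 (\chi_{j-1}\ast|\Delta_h^2\theta_l|)(z)\lesssim\min\{1,4^{l-j}\}\,
 2^{\mu d}(1+2^\mu|z|)^{-d-1}\,.
$$
A shift by $y$ increases the right-hand side at most by the factor $(1+2^j|y|)^{d+1}$.
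\end{proof}

\subsection{Besov-Lizorkin-Triebel spaces}
Fix a real radial function $\varphi_0\in\cs(\R)$ with $\varphi_0=1$ on $\{|\xi|\le1\}$
and $\varphi_0=0$ on $\{|\xi|\ge2\}$. Let
$\varphi_l=\varphi_0(2^{-l}\cdot)-\varphi_0(2^{1-l}\cdot)$ for $l\ge1$, and
$P_lf=\cf^{-1}[\varphi_l\cf f]$.

\begin{definition}
Let $s\in\re$ and $0<q\le\infty$. The spaces $B^s_{p,q}$ and $F^s_{p,q}$ consist of all
$f\in\cs'(\R)$ for which, respectively,
$$
 \|f|B^s_{p,q}\|=\|\{2^{ls}P_lf\}_{l\ge0}|\ell_q(L_p)\|\,,\qquad
 \|f|F^s_{p,q}\|=\|\{2^{ls}P_lf\}_{l\ge0}|L_p(\ell_q)\|
$$
is finite. The space $H^s_p$ is normed by $\|I_sf\|_p$, where
$I_sf=\cf^{-1}[(1+|\xi|^2)^{s/2}\cf f]$.
\end{definition}

We use freely that $H^s_p=F^s_{p,2}$, the elementary embeddings between these spaces, and
the Littlewood-Paley inequality
$\|\sum_lg_l\|_p\lesssim\|\{g_l\}_l|L_p(\ell_2)\|$ for functions $g_l$ with spectrum in
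the support of $\varphi_l$, see \cite{Tr83}. The following is part of
\cite[Thms.~2.6, 2.7]{Ul12}.

\begin{Theorem}\label{locmeans}
Let $s<2$ and $0<q\le\infty$. Let $k,\Phi\in\cs(\R)$ be such that, for some
$\varepsilon>0$, $\cf k\ne0$ on $\{|\xi|<2\varepsilon\}$ and $\cf\Phi\ne0$ on
$\{\varepsilon/2<|\xi|<2\varepsilon\}$. Suppose that $\cf\Phi$ and its first derivatives
vanish at $0$. Then $u\in\cs'(\R)$ belongs to $F^s_{p,q}$ if and only if
$$
 \|k\ast u\|_p+\|\{2^{js}\Phi_j\ast u\}_{j\ge1}|L_p(\ell_q)\|<\infty\,,
$$
and this expression is an equivalent (quasi-)norm. The same holds for $B^s_{p,q}$ with
$\ell_q(L_p)$ in place of $L_p(\ell_q)$.
\end{Theorem}

\subsection{Particular kernels}
Let $k\ge0$ be smooth, even and supported in the unit ball, with $\int k=1$. Thus
$k_j\lesssim\chi_j$. For a finite positive measure $\nu\ne0$ on $[1,2]$ we put
$\Phi=\sum_{i=1}^d\int\Delta^2_{te_i}k\,d\nu(t)$. Then
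$$
 \cf\Phi(\xi)=-\cf k(\xi)\sum_{i=1}^d\int(2-2\cos t\xi_i)\,d\nu(t)\,,
$$
so Theorem \ref{locmeans} applies. The point mass at $1$ gives
\begin{equation}\label{kern1}
 \Phi_j\ast u=\sum_{e}k_j\ast\Delta^2_{2^{-j}e}u\,,
\end{equation}
and $d\nu=t^{-1-s}dt$ gives
\begin{equation}\label{kern2}
 2^{js}\Phi_j\ast u=\sum_ek_j\ast\Lambda^e_ju\,,\qquad
 \Lambda^e_ju=\int_{2^{-j}}^{2^{1-j}}\Delta^2_{te}u\,\frac{dt}{t^{1+s}}\,.
\end{equation}

\subsection{Second differences}
The estimates in this paragraph are of a standard type. We include proofs since their
precise form matters later.

\begin{lemma}\label{diff} Let $0<s<2$.\\
{\em (i)} For $0<q\le\infty$ we have
$\|\{2^{js}\Delta^2_{2^{-j}e}f\}_{j\ge0}|\ell_q(L_p)\|\lesssim\|f|B^s_{p,q}\|$.\\
{\em (ii)} For $1<q\le\infty$ we have
$\|\{2^{js}\chi_j\ast|\Delta^2_{2^{-j}e}f|\}_{j\ge0}|L_p(\ell_q)\|
\lesssim\|f|F^s_{p,q}\|$.\\
{\em (iii)} For all finite sums with $|\epsilon_j|\le1$ we have
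$\|\sum_{j\ge0}\epsilon_j\Lambda_j^ef\|_p\lesssim\|f|H^s_p\|$.
\end{lemma}

\begin{proof}
There is $\theta\in\cs(\R)$ with $P_lf=\theta_l\ast P_lf$ for all $l$. Hence
$$
 \|\Delta^2_{2^{-j}e}P_lf\|_p\lesssim\min\{1,4^{l-j}\}\|P_lf\|_p\,,\qquad
 \chi_j\ast|\Delta^2_{2^{-j}e}P_lf|\lesssim\min\{1,4^{l-j}\}MP_lf\,,
$$
the latter by Lemma \ref{peetre}(ii). The numbers $2^{(j-l)s}\min\{1,4^{l-j}\}$ decay
exponentially in $|j-l|$. This gives (i), and together with \eqref{FS} also (ii).

For (iii) we note that $|\Lambda^e_jP_lf|\lesssim2^{js}\min\{1,4^{l-j}\}M_eP_lf$. This is
immediate for $l>j$, and it follows from Lemma \ref{peetre}(i) for $l\le j$. For fixed
$n=l-j$ the Littlewood-Paley inequality and \eqref{FS} yield
$$
 \Big\|\sum_l\epsilon_{l-n}\Lambda^e_{l-n}P_lf\Big\|_p
 \lesssim2^{-ns}\min\{1,4^n\}\|f|F^s_{p,2}\|\,.
$$
It remains to sum over $n\in\zz$.
\end{proof}

\begin{lemma}\label{major}
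Let $1/p<s<2$ and $f\in F^s_{p,\infty}$. There is a function $G_0\ge0$ with
$\|G_0\|_p\lesssim\|f|F^s_{p,\infty}\|$ such that, for almost every $x$,
\begin{align}
 |\Delta^2_{te}f(x+nte)|&\le(1+|n|)\,t^sG_0(x)\,,\qquad t\in2^{\zz},\ n\in\zz\,,
 \label{G1}\\
 \rho^{-d}\int_{|y|\le\rho}|\Delta^2_yf(x+y)|\,dy&\le\rho^sG_0(x)\,,\qquad\rho>0\,.
 \label{G2}
\end{align}
\end{lemma}

\begin{proof}
Put $S=\sup_l2^{ls}|P_lf|$ and choose $\max\{1,1/s\}<r<p$. The series $\sum_lP_lf$
converges to $f$ almost everywhere. By Lemma \ref{peetre}(i),
$$
 |\Delta^2_{te}P_lf(x+nte)|\lesssim(1+|n|)\min\{1,2^lt\}^2\max\{1,2^lt\}^{1/r}
 2^{-ls}\big(M_eS^r(x)\big)^{1/r}\,.
$$
The left-hand side of \eqref{G2} with $P_lf$ in place of $f$ is
$\lesssim\min\{1,2^l\rho\}^2\,2^{-ls}MS(x)$. Here we use Taylor's formula and
$P_lf=\theta_l\ast P_lf$ if $2^l\rho\le1$. Since $1/r<s<2$, both estimates can be summed
over $l$. So we may take $G_0=C\big(MS+\sum_e(M_eS^r)^{1/r}\big)$.
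\end{proof}

\section{Sublinear operators}
\subsection{The main result}
\begin{definition}
A mapping $T$ from $L_p$ to the real-valued functions in $L_p$ is called $p$-admissible
if, for all $f,g\in L_p$, $\lambda\in\re$ and $h\in\R$,
$$
 T(f+g)\le Tf+Tg\,,\quad T(\lambda f)=|\lambda|Tf\,,\quad T\tau_hf=\tau_hTf\,,\quad
 \|Tf\|_p\le C\|f\|_p\,.
$$
We call $T$ bounded on a space $X\subset L_p$ if $\|Tf|X\|\le C\|f|X\|$ for all $f\in X$.
\end{definition}
Such an operator satisfies $|Tf-Tg|\le T(f-g)$, so it is Lipschitz continuous on $L_p$.

\begin{Theorem}\label{main1}
Let $1<p<\infty$, $0<s<1+1/p$, and let $T$ be $p$-admissible.\\
{\em (i)} $T$ is bounded on $B^s_{p,q}$ for $0<q\le\infty$, and continuous on this space
if $q<\infty$.\\
{\em (ii)} $T$ is bounded and continuous on $H^s_p$.
\end{Theorem}

\subsection{Particular operators}
The operators below are known to be bounded on $L_p$, see \cite{St76,Bo86} for the
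spherical maximal operator and \cite{Gr14} for the others. The remaining conditions are
evident.

\begin{cor}
The conclusions of Theorem \ref{main1} hold for the centered and the uncentered
Hardy-Littlewood maximal operator, the strong maximal operator, the maximal truncated
Riesz transforms, the dyadic Littlewood-Paley square function, Carleson's maximal partial
sum operator $(d=1)$, and the spherical maximal operator $(d\ge2$, $p>d/(d-1))$.
\end{cor}

\begin{remark}
For $s=1$, part (ii) extends the continuity theorem of \cite{Lu07} from $M$ to all
operators considered in \cite{HaOn04}. For $Tf=|f|$ we recover the boundedness results of
\cite{BoMe91,Os92} in these spaces. No positivity and no vector-valued inequality is
required of $T$.
\end{remark}

\subsection{Proofs}
We may assume $\|Tf\|_p\le\|f\|_p$. We begin with a linearization.

\begin{lemma}\label{lin}
Let $f\in L_p$ and $u=Tf$. There is a bounded real-linear operator $L$, from $L_p$ to the
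real-valued functions in $L_p$, with $Lf=u$ and $|Lg|\le Tg$ for all $g$. For every $h$,
\begin{equation}\label{onesided}
 \Delta^2_hu-L\Delta^2_hf\ge0\,,\qquad\mbox{hence}\qquad(\Delta_h^2u)_-\le T\Delta^2_hf\,.
\end{equation}
Moreover, $T(\Theta\ast g)\le|\Theta|\ast Tg$ for all real $\Theta\in L_1$ and all
$g\in L_p$.
\end{lemma}

\begin{proof}
By the Hahn-Banach-Kantorovich theorem \cite[Sect.~1.2]{AlBu06}, a linear mapping into a
Dedekind complete vector lattice which is dominated on a subspace by a sublinear mapping
extends to the whole space with the same domination. Real $L_p$ is such a lattice. We
extend $\lambda f\mapsto\lambda Tf$ and obtain $L$ with $Lg\le Tg$. Replacing $g$ by $-g$
gives $|Lg|\le Tg$. Now
$$
 \Delta^2_hu-L\Delta_h^2f=(T\tau_hf-L\tau_hf)+(T\tau_{-h}f-L\tau_{-h}f)\ge0\,.
$$
For the last claim let $L$ be the operator associated with $\Theta\ast g$. In the sense
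of Bochner integrals,
$T(\Theta\ast g)=\int\Theta(y)L\tau_{-y}g\,dy\le\int|\Theta(y)|\,\tau_{-y}Tg\,dy$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main1}(i)}
Let $u=Tf$ and fix $s<\sigma<1+1/p$. We apply Lemma \ref{seq1} to the sequence $u(x+nh)$
and obtain
\begin{equation}\label{basic}
 \sum_{|n|\le N/2}|\Delta^2_hu(x+nh)|\le\frac2N|\Delta^2_{Nh}u(x)|
 +4\sum_{|n|<N}(\Delta^2_hu)_-(x+nh)\,.
\end{equation}
The $p$th power of the left-hand side dominates the sum of the $p$th powers of its
$N+1$ terms. Hence its $L_p$-norm is at least $N^{1/p}\|\Delta^2_hu\|_p$. With
$\omega_j(g)=\max_e\|\Delta^2_{2^{-j}e}g\|_p$ and \eqref{onesided} we arrive at
$$
 \omega_j(u)\le2N^{-1-1/p}\,\omega_{j-m}(u)+8N\omega_j(f)\,.
$$
Fix $N$ with $2N^{-1-1/p}\le N^{-\sigma}$ and iterate until the index becomes negative.
Since $\omega_j(u)\le4\|f\|_p$ for all $j$, this gives
\begin{equation}\label{envelope}
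 \omega_j(u)\le C_N\Big(2^{-j\sigma}\|f\|_p+\sum_{l=0}^j2^{-(j-l)\sigma}\omega_l(f)\Big)\,,
 \qquad j\ge0\,.
\end{equation}
The boundedness follows from Lemma \ref{diff}(i), \eqref{kern1} and Theorem
\ref{locmeans}.

Let $q<\infty$ and $f^n\to f$ in $B^s_{p,q}$. By Lemma \ref{diff}(i) the sequences
$\{2^{ls}\omega_l(f^n)\}_l$ converge in $\ell_q$, so their tails are small uniformly in
$n$. By \eqref{envelope} the same is true for $\{2^{js}\omega_j(Tf^n)\}_j$. Each single
local mean of $Tf^n-Tf$ tends to zero in $L_p$. Theorem \ref{locmeans} now yields
$Tf^n\to Tf$ in $B^s_{p,q}$.\qed

\subsubsection*{Proof of Theorem \ref{main1}(ii)}
Fix $s<\sigma<1+1/p$ and put $\delta=1+1/p-s>0$. In Steps 1 to 3 we assume that both
$f\ne0$ and $u=Tf$ belong to $H^s_p$. We put
$$
 X=\|u|H^s_p\|+\|f|H^s_p\|\,,\qquad
 \eta_J(f)=\inf_{g\in H^\sigma_p}\big(\|f-g|H^s_p\|+2^{-J(\sigma-s)}\|g|H^\sigma_p\|\big)\,.
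$$
Note that $\eta_J(f)\le\|f|H^s_p\|$. With $\Phi$ from \eqref{kern2} we shall prove, for
all $J\ge1$ and all $N$, that
\begin{equation}\label{tail}
 \|\{2^{js}\Phi_j\ast u\}_{j\ge J}|L_p(\ell_2)\|^2\le CN^{-\delta}X^2+C_N\eta_J(f)X\,.
\end{equation}
Fix $J$, a function $g$ which realizes $\eta_J(f)$ up to a factor $2$, and a direction
$e$. We write $\Lambda_j=\Lambda_j^e$. With $L$ from Lemma \ref{lin} let
$$
 B_t=\Delta^2_{te}u-L\Delta^2_{te}f\,,\quad E_t=T\Delta^2_{te}f\,,\quad
 b_j=\Lambda_ju-L\Lambda_jf=\int_{2^{-j}}^{2^{1-j}}B_t\,\frac{dt}{t^{1+s}}\,.
$$
By \eqref{onesided}, $B_t\ge0$ and $b_j\ge0$.

\medskip\noindent{\em Step 1.} We estimate the linear part and the sum of the $b_j$.
We have $\|\Lambda_jg\|_p\lesssim2^{-j(\sigma-s)}\|g|H^\sigma_p\|$. Together with Lemma
\ref{diff}(iii) for $f-g$ this gives
$\|L\sum_{j\ge J}\pm\Lambda_jf\|_p\lesssim\eta_J(f)$ for all finite sums and all signs.
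By Khinchin's inequality and \eqref{FS},
\begin{equation}\label{linpart}
 \|\{k_j\ast L\Lambda_jf\}_{j\ge J}|L_p(\ell_2)\|\lesssim\eta_J(f)\,.
\end{equation}
Next we apply Lemma \ref{diff}(iii), with all $\epsilon_j=1$, to $u$ and to $f$. Monotone
convergence gives $\|\sum_{j\ge0}b_j\|_p\lesssim X$. For $j<0$ we have
$\|b_j\|_p\lesssim2^{js}\|f\|_p$. Since the $b_j$ are non-negative, it follows that
\begin{equation}\label{sum}
 \Big(\sum_{j\in\zz}\|b_j\|_p^p\Big)^{1/p}\lesssim X\,,\qquad
 \Big\|\sum_{j\ge0}\chi_j\ast b_j\Big\|_p\lesssim X\,.
\end{equation}
For the second estimate we test against $0\le\phi\in L_{p'}$ and use
$\chi_j\ast\phi\le M\phi$.

\medskip\noindent{\em Step 2.} We prove
\begin{equation}\label{sup}
 \Big\|\sup_{j\ge J}\chi_j\ast b_j\Big\|_p\le CN^{-\delta}X+C_N\eta_J(f)\,.
\end{equation}

\noindent{\em Substep 2.1.} Let
$$
 H=M\big(TI_s(f-g)\big)+2^{-J(\sigma-s)}M\big(TI_\sigma g\big)\,,
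$$
so that $\|H\|_p\lesssim\eta_J(f)$. We claim that, for $j\ge J$ and
$2^{-j}\le t\le2^{1-j}$,
\begin{equation}\label{peetreE}
 \sup_{y\in\R}\frac{2^{js}(\chi_{j-1}\ast E_t)(x+y)}{(1+2^j|y|)^{d+1}}\lesssim H(x)\,.
\end{equation}
Indeed, $P_l(f-g)=2^{-ls}\theta^l_l\ast I_s(f-g)$, where the real functions $\theta^l$
form a bounded subset of $\cs(\R)$. The last part of Lemma \ref{lin} shows that
$$
 T\Delta^2_{te}(f-g)\le\sum_{l\ge0}2^{-ls}|\Delta^2_{te}\theta^l_l|\ast TI_s(f-g)\,.
$$
We apply Lemma \ref{peetre}(ii) and use
$\sum_l2^{-ls}\min\{1,4^{l-j}\}\lesssim2^{-js}$. The same argument with $\sigma$ in place
of $s$ applies to $g$. Since $E_t\le T\Delta_{te}^2(f-g)+T\Delta^2_{te}g$, we obtain
\eqref{peetreE}.

\noindent{\em Substep 2.2.} We have $|B_t-\Delta^2_{te}u|\le E_t$ and
$(\Delta^2_{te}u)_-\le E_t$. Identity \eqref{ident} for $f$ and the sublinearity of $T$
give $E_{Nt}\le N\sum_{|n|<N}\tau_{nte}E_t$. Hence \eqref{basic} implies
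\begin{equation}\label{recB}
 \sum_{|n|\le N/2}B_t(x+nte)\le\frac2NB_{Nt}(x)+7\sum_{|n|<N}E_t(x+nte)\,.
\end{equation}
Let $2^{-j}\le t\le2^{1-j}$. The balls with centers $n2^{-j}e$, $|n|\le N/2$, and radius
$2^{-j}$ overlap at most three times. They are covered by the balls with centers $nte$,
$|n|\le N/2$, and radius $2^{1-j}$. Therefore
$$
 \sum_{|n|\le N/2}(\chi_j\ast B_t)(x+n2^{-j}e)\lesssim
 \sum_{|n|\le N/2}(\chi_{j-1}\ast B_t)(x+nte)\,.
$$
We insert \eqref{recB}, integrate with respect to $t^{-1-s}dt$ and use \eqref{peetreE}.
For $j\ge J$ this yields
$$
 \sum_{|n|\le N/2}(\chi_j\ast b_j)(x+n2^{-j}e)\le CN^{s-1}(\chi_{j-1}\ast b_{j-m})(x)
 +C_N\inf_{|y-x|\le N2^{-j}}H(y)\,.
$$
With this constant $C_N$ put $b_j'=(\chi_j\ast b_j-C_NH)_+$. If one of the numbers
$b'_j(x+n2^{-j}e)$ is positive, then passing from $\chi_j\ast b_j$ to $b_j'$ lowers the
left-hand side at least by the last term. So in any case
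$$
 \sum_{|n|\le N/2}b'_j(x+n2^{-j}e)\le CN^{s-1}(\chi_{j-1}\ast b_{j-m})(x)\,.
$$
As in part (i) we conclude that $\|b_j'\|_p\le CN^{s-1-1/p}\|b_{j-m}\|_p$. Finally,
$$
 \sup_{j\ge J}\chi_j\ast b_j\le C_NH+\Big(\sum_{j\ge J}(b_j')^p\Big)^{1/p}\,,
$$
and \eqref{sup} follows from the first estimate in \eqref{sum}.

\medskip\noindent{\em Step 3.} For non-negative sequences
$\sum a_j^2\le\sup a_j\cdot\sum a_j$. By H\"older's inequality, \eqref{sum} and
\eqref{sup},
$$
 \|\{\chi_j\ast b_j\}_{j\ge J}|L_p(\ell_2)\|^2\le CN^{-\delta}X^2+C_N\eta_J(f)X\,.
$$
Since $|k_j\ast\Lambda_ju|\le|k_j\ast L\Lambda_jf|+C\chi_j\ast b_j$ and $\eta_J(f)\le X$,
this and \eqref{linpart} prove \eqref{tail}, after summation over $e$.

\medskip\noindent{\em Step 4.} We prove the boundedness. Let first $f\in H^\sigma_p$. Then
$f\in B^\sigma_{p,\infty}$, and part (i) gives $u\in B^\sigma_{p,\infty}\subset H^s_p$. So
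$X$ is finite. Theorem \ref{locmeans} and \eqref{tail} with $J=1$ yield
$$
 X^2\le CN^{-\delta}X^2+C_N\|f|H^s_p\|X\,.
$$
We fix $N$ with $CN^{-\delta}\le1/2$ and obtain $\|Tf|H^s_p\|\lesssim\|f|H^s_p\|$. A general
$f\in H^s_p$ is the limit of functions $f^n\in H^\sigma_p$. Then $Tf^n\to Tf$ in $L_p$, and
the estimate passes to the limit by weak compactness in $H^s_p$.

\medskip\noindent{\em Step 5.} We prove the continuity. By Step 4, \eqref{tail} holds for
all $f\in H^s_p$. Let $f^n\to f$ in $H^s_p$. The seminorms $\eta_J$ are dominated by the
norm of $H^s_p$ and tend to zero pointwise, hence uniformly on the compact set
$\{f,f^1,f^2,\dots\}$. Choosing first $N$ and then $J$ large, we make the left-hand side
of \eqref{tail} arbitrarily small, simultaneously for $u=Tf$ and all $u=Tf^n$. The
finitely many remaining local means of $Tf^n-Tf$ tend to zero in $L_p$. By Theorem
\ref{locmeans}, $Tf^n\to Tf$ in $H^s_p$.\qed

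\section{The Hardy-Littlewood maximal operator}
\subsection{Lizorkin-Triebel spaces and sharpness}
Let $K\subset\R$ be a compact convex set with non-empty interior and $K=-K$. Let
$Z=\{0\}$ (the centered case) or $Z=K$ (the uncentered case). We consider
$$
 \cm f(x)=\sup_{\rho>0,\,z\in Z}A_{\rho,z}|f|(x)\,,\qquad
 A_{\rho,z}g(x)=\frac1{|K|}\int_{z+K}g(x+\rho y)\,dy\,.
$$
This operator is pointwise comparable to $M$ and $p$-admissible. The summation in Step 1
above is not available in $F^s_{p,q}$ for $q>2$. Instead we exploit that an average is
smoother than $f$ at all scales below its radius.

\begin{Theorem}\label{main2}
Let $1<p<\infty$, $1<q\le\infty$ and $0<s<1+1/p$. Then $\cm$ is bounded on $F^s_{p,q}$.
\end{Theorem}

\begin{Theorem}\label{main3}
Let $1<p<\infty$, $0<q\le\infty$ and $s\ge1+1/p$. Let $\cm$ be the centered operator with
respect to balls, or to cubes parallel to the axes. Then $\cm$ is bounded neither on
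$B^s_{p,q}$ nor on $F^s_{p,q}$.
\end{Theorem}

Together with Theorem \ref{main1} we obtain the following.

\begin{cor}
Let $1<p<\infty$ and $s>0$. The centered Hardy-Littlewood maximal operator is bounded on
$B^s_{p,q}$, $0<q\le\infty$, on $F^s_{p,q}$, $1<q\le\infty$, or on $H^s_p$ if and only if
$s<1+1/p$.
\end{cor}

\begin{remark}
We do not treat $F^s_{p,q}$ with $q\le1$, and we prove sharpness only in the centered
case. Nothing is claimed for $p=1$, in particular not about the question on $W^1_1$ raised
in \cite{HaOn04}.
\end{remark}

\subsection{Proofs}
We use the truncation theorem: for $1<p<\infty$, $1\le q\le\infty$ and $0<s<1+1/p$,
\begin{equation}\label{trunc}
 \big\|\,|f|\,\big|F^s_{p,q}\big\|\lesssim\|f|F^s_{p,q}\|
\end{equation}
holds for real $f$, see \cite{BoMe91}, \cite[5.4.1]{RuSi96} and \cite[Sect.~25]{Tr01}. It
extends to complex $f$ because
$|f|=\frac14\int_0^{2\pi}|{\rm Re}(e^{i\vartheta}f)|\,d\vartheta$.

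\subsubsection*{Proof of Theorem \ref{main2}}
By \eqref{trunc} we may assume $f\ge0$, $f\ne0$. Put $u=\cm f$.

\medskip\noindent{\em Step 1.} Let $0<s<1$. Here we argue as Korry \cite{Ko02} did, by first
differences. For $h=2^{-j}e$ we have
$|\Delta^2_hu|\lesssim\sum_\pm M(\tau_{\pm h}f-f)$. If $l\le j$, then
$|\tau_{\pm h}P_lf-P_lf|\lesssim2^{l-j}MP_lf$. If $l>j$, we use
$\chi_j\ast\tau_{\pm h}g\lesssim Mg$ for $g=MP_lf$. Hence
$$
 \chi_j\ast|\Delta_h^2u|\lesssim\sum_{l\ge0}\min\{1,2^{l-j}\}MMMP_lf\,.
$$
The assertion follows from \eqref{FS}, \eqref{kern1} and Theorem \ref{locmeans}.

From now on $1\le s<1+1/p$. We take $G_0$ from Lemma \ref{major}, fix $1<r<p$ and
$0<\varepsilon<\min\{1/r',2-s\}$, and put
$$
 v=u-f\ge0\,,\qquad G=(MG_0^r)^{1/r}\,.
$$
Then $G>0$, $G_0\le G$, $MG_0\le G$ and $\|G\|_p\lesssim\|f|F^s_{p,q}\|$. We fix a
direction $e$ and abbreviate $\Delta^2_t=\Delta^2_{te}$, where always $t\in2^{\zz}$. By
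\eqref{G1} and \eqref{onesided},
\begin{equation}\label{window}
 |\Delta^2_tf(x+nte)|+(\Delta^2_tu)_-(x+nte)\lesssim(1+|n|)\,t^sG(x)\,,\qquad n\in\zz\,.
\end{equation}

\medskip\noindent{\em Step 2.} We show that at each point essentially one scale matters.
Let $x$ be a Lebesgue point of $f$ with $v(x)>0$, at which \eqref{G2} holds. The average
$A_{\rho,z}f(x)$ is continuous in $(\rho,z)$. Uniformly in $z$, it tends to $f(x)$ as
$\rho\to0$ and to $0$ as $\rho\to\infty$. So $u(x)=A_{\rho,z}f(x)$ for some $\rho$ and $z$.
We write $A_\rho=A_{\rho,z}$.

\noindent{\em Substep 2.1.} Since $A_{2\rho}f(x)\le A_\rho f(x)$, \eqref{G2} gives, with a
constant $c_0\ge1$,
\begin{equation}\label{vsmall}
\begin{split}
 v(x)&\le2A_\rho f(x)-A_{2\rho}f(x)-f(x)\\
 &=-\frac1{|K|}\int_{z+K}\Delta^2_{\rho y}f(x+\rho y)\,dy\le c_0\rho^sG(x)\,.
\end{split}
\end{equation}

\noindent{\em Substep 2.2.} We prove
\begin{equation}\label{gain}
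 (\Delta^2_tu)_-(x)\lesssim t^s(t/\rho)^\varepsilon G(x)\,,\qquad t\le\rho\,.
\end{equation}
Let $F=A_\rho f$. Since $u\ge F$ with equality at $x$, it suffices to estimate
$|\Delta^2_tF(x)|$. The symmetric difference of $x+\rho(z+K)$ and its translate by $\pm te$
has measure $\lesssim t\rho^{d-1}$ and lies within distance $C\rho$ of $x$. By H\"older's
inequality and \eqref{G1},
$$
 |\Delta^2_t\Delta_t^2F(x)|=|\Delta^2_tA_\rho(\Delta^2_tf)(x)|
 \lesssim(t/\rho)^{\varepsilon}t^sG(x)\,,\qquad t\le\rho\,.
$$
As in the proof of Marchaud's inequality we iterate the identity
$4\Delta^2_t=\Delta^2_{2t}-\Delta^2_t\Delta^2_t$, up to the first $n$ with $2^nt>\rho$. At
that scale $|\Delta^2_{2^nt}F(x)|\lesssim\rho^sG(x)$ by \eqref{G1}. Thus
$$
 |\Delta^2_tF(x)|\lesssim\Big(4^{-n}\rho^s
 +\sum_{i=0}^{n-1}4^{-i}(2^it)^s(2^it/\rho)^\varepsilon\Big)G(x)\,.
$$
Since $s+\varepsilon<2$, this implies \eqref{gain}.

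\noindent{\em Substep 2.3.} Put $\lambda_j=2^{js}v/G$ and
$\gamma_j=G\min\{\lambda_j,\lambda_j^{-\varepsilon/s}\}$, with $\gamma_j=0$ where $v=0$.
Summing two geometric series we get
\begin{equation}\label{gamma0}
 \sum_{j\in\zz}\gamma_j\lesssim G\,.
\end{equation}
By definition, for every $c\ge1$,
\begin{equation}\label{gamma1}
 2^{js}v\le c^{1+\varepsilon/s}\gamma_j\qquad\mbox{on the set }\{v\le c\,2^{-js}G\}\,.
\end{equation}
If $\lambda_j(x)>c_0$, then \eqref{vsmall} gives $2^{-j}<\rho$ and
$(2^j\rho)^{-\varepsilon}\lesssim\lambda_j(x)^{-\varepsilon/s}$, so \eqref{gain} applies.
Otherwise we use \eqref{gamma1}. In both cases
\begin{equation}\label{gamma2}
 2^{js}\min\{v,(\Delta^2_{2^{-j}}u)_-\}\lesssim\gamma_j\,.
\end{equation}

\medskip\noindent{\em Step 3.} For $j\in\zz$ and $t=2^{-j}$ we define
$$
 W_j=2^{js}\min\big\{|\Delta^2_tu|,\ \tau_{-te}v+v+\tau_{te}v\big\}\,.
$$
Since $u=v+f$,
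\begin{equation}\label{split}
 2^{js}|\Delta^2_{2^{-j}}u|\le2W_j+2^{js}|\Delta^2_{2^{-j}}f|\,.
\end{equation}
We apply Lemma \ref{seq2} to $u_n=u(x+nte)$ and $f_n=f(x+nte)$, with the least admissible
number $g$. By \eqref{window}, $g\le C_Nt^sG(x+nte)$ for each $|n|\le N$. So the last sum
in that lemma is controlled by \eqref{gamma1} and \eqref{gamma2}, and we obtain
\begin{equation}\label{recW}
 \sum_{|n|\le N/2}W_j(x+n2^{-j}e)\le CN^{s-1}\big(W_{j-m}+W_{j-m-1}\big)(x)
 +C_N\sum_{|n|\le N}\gamma_j(x+n2^{-j}e)\,.
\end{equation}

\medskip\noindent{\em Step 4.} Let $q_0=\min\{p,q\}$. We prove
\begin{equation}\label{West}
 \|\{k_j\ast W_j\}_{j\ge0}|L_p(\ell_{q_0})\|\lesssim\|u\|_p+\|G\|_p\,.
\end{equation}
Let $a=(p/q_0)'\in(1,\infty]$ and $\phi\ge0$ with $\|\phi\|_a\le1$. Since
$(s-1)q_0<q_0/p=1-1/a$, there is $1<b<a$ with $(s-1)q_0<1-1/b$. We introduce the weights
$$
 w_j(x)=\Big(2^{j-1}\int_{-2^{-j}}^{2^{-j}}M\phi(x+\tau e)^b\,d\tau\Big)^{1/b}\,,\qquad
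 w=\big(M_e(M\phi)^b\big)^{1/b}\,.
$$
Then $w_j\le w$ and $\|w\|_a\lesssim1$. Further $k_j\ast\phi\lesssim w_j$, because
$k_j\ast\phi(x)\lesssim M\phi(x+\tau e)$ for $|\tau|\le2^{-j}$. Comparing the intervals of
integration we find
\begin{align*}
 w_j(x+n2^{-j}e)&\le N^{1/b}w_{j-m}(x)\,,&&|n|\le N/2\,,\\
 w_{j-m}(x)&\le2\min\{w_{j-m-1}(x),\,w(x+n2^{-j}e)\}\,,&&|n|\le N\,.
\end{align*}
The integrals $Y_j=\int W_j^{q_0}w_j\,dx$ satisfy $Y_j\lesssim2^{jsq_0}\|u\|_p^{q_0}$. In
particular, they are finite. By translation invariance of the measure and $q_0\ge1$,
$$
 (N+1)Y_j\le N^{1/b}\int\Big(\sum_{|n|\le N/2}W_j(x+n2^{-j}e)\Big)^{q_0}w_{j-m}(x)\,dx\,.
$$
Now \eqref{recW} yields
$$
 Y_j\le CN^{(s-1)q_0-1+1/b}(Y_{j-m}+Y_{j-m-1})+C_N\int\gamma_j^{q_0}w\,dx\,.
$$
The exponent of $N$ is negative, and we fix $N$ such that the first coefficient is at most
$1/4$. We sum over $0\le j\le J$, absorb the finite sum $\frac12\sum_{j=0}^JY_j$, and let
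$J\to\infty$. With \eqref{gamma0} and H\"older's inequality this gives
$$
 \sum_{j\ge0}Y_j\lesssim\sum_{j<0}Y_j+\int G^{q_0}w\,dx\lesssim\|u\|_p^{q_0}+\|G\|_p^{q_0}\,.
$$
By Jensen's inequality,
$\int(k_j\ast W_j)^{q_0}\phi\le\int W_j^{q_0}(k_j\ast\phi)\lesssim Y_j$. Taking the supremum
over $\phi$ proves \eqref{West}.

Finally, \eqref{split}, \eqref{West}, the embedding $\ell_{q_0}\subset\ell_q$ and Lemma
\ref{diff}(ii) bound the local means \eqref{kern1} of $u$. Theorem \ref{locmeans} gives
$u\in F^s_{p,q}$ and $\|u|F^s_{p,q}\|\lesssim\|f|F^s_{p,q}\|$.\qed

\subsubsection*{Proof of Theorem \ref{main3}}
Put $s_0=1+1/p$.

\medskip\noindent{\em Step 1.} We construct a corner. Let $0\le\zeta\le1$ be smooth, radial,
supported in the unit ball, and equal to $1$ on $\{|x|\le1/2\}$. Let
$\psi(x)=\zeta(x/R)+x_1\zeta(x)$ with $R$ large. Then $0\le\psi\in C_0^\infty(\R)$.

If $x_1\le0$, the reflection $y_1\mapsto-y_1$ maps $(x+\rho K)\cap\{y_1>0\}$ into
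$x+\rho K$. So all averages of $y_1\zeta(y)$ centered at $x$ are non-positive, and
$\cm\psi(x)\le1$. If $|x|\le1/2$ and $R$ is large, some set $x+\rho K$ contains the unit
ball and lies in $\{|y|\le R/2\}$. The average of $\psi$ over this set is $1$. Hence on
$\{|x|\le1/2\}$ we have $\cm\psi\ge\max\{1,1+x_1\}$, and $\cm\psi=1$ where $x_1\le0$.
Consequently,
\begin{equation}\label{corner}
 \Delta^2_{te_1}\cm\psi(x)\ge t/2\,,\qquad|x|\le1/4\,,\quad0<t\le1/4\,,\quad-t/2\le x_1\le0\,.
\end{equation}
In particular,
\begin{equation}\label{cornerp}
 \int_{|x|\le1/4}|\Delta^2_{te_1}\cm\psi|^p\,dx\gtrsim t^{s_0p}\,,\qquad0<t\le1/4\,.
\end{equation}
By Lemma \ref{diff}(i), $\cm\psi\notin B^{s_0}_{p,q}$ for $q<\infty$. If $\cm\psi$ belonged to
$F^{s_0}_{p,\infty}$, then \eqref{G1} and \eqref{corner} with $2|x_1|\le t<4|x_1|$ would give
$G_0(x)\gtrsim|x_1|^{-1/p}$ for $x$ near $0$ with $x_1<0$. This contradicts $G_0\in L_p$. By
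the elementary embeddings, all spaces in question except $B^{s_0}_{p,\infty}$ are now
covered.

\medskip\noindent{\em Step 2.} For $B^{s_0}_{p,\infty}$ we consider
$$
 f=\sum_{l=0}^n\sum_{\nu=1}^{2^{ld}}\psi^{l,\nu}\,,\qquad
 \psi^{l,\nu}=2^{-ls_0}\psi\big(2^l(\cdot-y_{l,\nu})\big)\,,
$$
where the points $y_{l,\nu}$ have mutual distance at least $D$, and $D=D(n)$ is large. Then
$\|f\|_p\lesssim1$ and, for $j\ge0$,
$$
 \|\Delta^2_{2^{-j}e}f\|_p^p\lesssim\sum_{l\ge0}2^{-ls_0p}\min\{1,4^{l-j}\}^p
 \lesssim2^{-js_0p}\,.
$$
By \eqref{kern1} and Theorem \ref{locmeans}, $\|f|B^{s_0}_{p,\infty}\|\lesssim1$ uniformly in
$n$.

On the ball $\{|x-y_{l,\nu}|\le2^{-l-1}\}$ we have $\cm\psi^{l,\nu}\ge2^{-ns_0}$. An average
of $f$ centered there which involves another summand is $\lesssim D^{-d}\|f\|_1$. So for
large $D$ we have $\cm f=\cm\psi^{l,\nu}$ on this ball. With $t=2^{-n-2}$, \eqref{cornerp} and
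a change of variables give
$$
 \|\Delta^2_{te_1}\cm f\|_p^p\gtrsim\sum_{l=0}^n2^{ld}\,2^{-ls_0p}\,2^{-ld}(2^lt)^{s_0p}
 =(n+1)\,t^{s_0p}\,.
$$
By Lemma \ref{diff}(i), $\|\cm f|B^{s_0}_{p,\infty}\|\gtrsim(n+1)^{1/p}$.\qed

\appendix
\section{Appendix: Second differences of sequences}
For a sequence $\{u_n\}$ we write $\delta_iu_n=u_{n+i}-2u_n+u_{n-i}$ and $\delta=\delta_1$.
Summation by parts gives
\begin{equation}\label{ident}
 \delta_Nu_0=\sum_{|n|<N}(N-|n|)\,\delta u_n\,.
\end{equation}

\begin{lemma}\label{seq1}
For every real sequence $\{u_n\}_{|n|\le N}$,
$$
 \sum_{|n|\le N/2}|\delta u_n|\le\frac2N|\delta_Nu_0|+4\sum_{|n|<N}(\delta u_n)_-\,.
$$
\end{lemma}

\begin{proof}
From $|a|=a+2a_-$ and \eqref{ident} we get
$$
 \sum_{|n|<N}(N-|n|)|\delta u_n|=\delta_Nu_0+2\sum_{|n|<N}(N-|n|)(\delta u_n)_-\,.
$$
The weights are at most $N$, and at least $N/2$ for $|n|\le N/2$.
\end{proof}

In the second lemma $\{u_n\}$ lies above an obstacle $\{f_n\}$. The point is that the number
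$g$ does not appear as an additive error.

\begin{lemma}\label{seq2}
Let $u_n,f_n$ be real with $v_n=u_n-f_n\ge0$ for $|n|\le2N$. Let $g\ge0$ be such that
$|\delta f_n|\le g$ and $\delta u_n\ge-g$ for $|n|<2N$. Put
$w_{i,n}=\min\{|\delta_iu_n|,\ v_{n-i}+v_n+v_{n+i}\}$. Then
$$
 \sum_{|n|\le N/2}w_{1,n}\le\frac{51}N(w_{N,0}+w_{2N,0})
 +4\sum_{|n|\le N}\Big(\min\{v_n,(\delta u_n)_-\}+v_n\mathbf 1_{\{v_n\le40N^2g\}}\Big)\,.
$$
\end{lemma}

\begin{proof}
{\em Step 1.} If $v_n\le40N^2g$ for all $|n|\le N$, it suffices to note that the left-hand
side is at most $3\sum_{|n|\le N}v_n$. So we assume $\max_{|n|\le N}v_n>40N^2g$.

Since $\delta v_n\ge-2g$, the sequence $\tilde v_n=v_n+gn^2$ is convex on $|n|\le2N$. Let
$i\in\{N,2N\}$. On $|n|\le i$ the maximum of $\tilde v_n$ is attained at an endpoint, so
$$
 V_i:=\max\{v_{-i},v_i\}\ge36N^2g\,.
$$
By \eqref{ident}, $|\delta_if_0|\le i^2g\le V_i$. Hence
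$|\delta_iu_0|\le|\delta_iv_0|+V_i\le3(v_{-i}+v_0+v_i)$, and therefore
\begin{equation}\label{coarse}
 |\delta_iu_0|\le3w_{i,0}\,,\qquad i\in\{N,2N\}\,.
\end{equation}

\noindent{\em Step 2.} Suppose that $v_n>g$ for all $|n|<N$. Then
$(\delta u_n)_-=\min\{v_n,(\delta u_n)_-\}$ for these $n$. The assertion follows from Lemma
\ref{seq1} and \eqref{coarse}.

\medskip\noindent{\em Step 3.} Suppose that $v_{n_0}\le g$ for some $|n_0|<N$. By symmetry we
may assume $n_0\le0$. Then $0$ is a convex combination of $n_0$ and $2N$, in which the latter
has weight at most $1/3$. As $\tilde v$ is convex and non-negative,
$$
 v_0\le\tilde v_{n_0}+\tfrac13\tilde v_{2N}\le\tfrac13V_{2N}+\tfrac{10}3N^2g\,.
$$
Consequently,
$$
 \delta_{2N}u_0\ge V_{2N}-2v_0-4N^2g\ge\tfrac13V_{2N}-\tfrac{32}3N^2g\ge N^2g\,.
$$
Lemma \ref{seq1} with $2N$ in place of $N$ and \eqref{coarse} now give
$$
 \sum_{|n|\le N/2}w_{1,n}\le\frac1N|\delta_{2N}u_0|+16Ng\le\frac{17}N|\delta_{2N}u_0|
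 \le\frac{51}Nw_{2N,0}\,.\qedhere
$$
\end{proof}

\end{document}
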